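\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\p}{\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf A SECOND SO(3) INVARIANT N=3 SUPERSYMMETRIC\\ EXTENSION OF KdV EQUATION}
\vspace{1cm}\\
ABSTRACT
\end{center}
\begin{quotation}
We construct a new $N=3$ super KdV equation with unbroken $SO(3)$ symmetry
and prove that it is integrable. It has a Lax representation, infinitely many
commuting local flows and infinitely many local fermionic charges. It belongs
to the family in which Bellucci, Ivanov and Krivonos found a single, different,
candidate for integrability. Their test misses it because its bosonic charge
of dimension 5 contains a nonlocal term. The whole hierarchy is Hamiltonian on
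a contraction of two $N=3$ superconformal algebras. We also prove that no third
member of that family has a higher symmetry of any order, and that the most
general $SO(3)$ invariant family contains only one more candidate. In
particular, none of the $SO(3)$ invariant KdV flows on the $N=3$
superconformal algebra has a higher symmetry.
\end{quotation}

\section{Introduction}

Supersymmetric KdV equations have mostly been found through their link with
superconformal algebras. The second Poisson bracket of the KdV equation
$u_t=-u_{xxx}+6uu_x$ is the Virasoro algebra${}^{1}$. Its $N=1$ extension gives
one integrable supersymmetric equation${}^{2}$. Its $N=2$ extension gives a
family with a parameter $a$ and three distinguished values${}^{3}$,
$a=-2,4,1$.

The $N=3$ case was studied by Bellucci, Ivanov and Krivonos${}^{4}$, whose
results we first recall. Let $J(x,\theta)$ be the fermionic $N=3$
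supercurrent, of dimension $1/2$, and put
$$
D_i=\frac{\p}{\p\theta_i}-\theta_i\p ,\qquad \Delta=D_1D_2D_3,\qquad
V_i=D_iJ,\qquad U=\Delta J ,
$$
where $\p=\p/\p x$. They considered the following $SO(3)$ invariant equations,
which reduce to the $N=2$ equation with parameter $a$:
\begin{align}
J_t={}&-J_{xxx}+3(JU)_x+b\,\Delta(JJ_x)+\frac{1-a}{2}\,\Delta(V^2)\nonumber\\
&+(3a-c)\,J\,V\!\cdot\! V_x+c\,J_xV^2 . \label{fam}
\end{align}
The Hamiltonian flows on the $N=3$ superconformal algebra have $b=2-a$, $c=a$.
For these they found neither a standard Lax pair nor higher charges. They then
showed that a local bosonic charge of dimension 5 exists only for
$(a,b,c)=(1,0,0)$. On this ground they proposed
\begin{equation}\label{bik}
J_t=-J_{xxx}+3(JU)_x+3J\,V\!\cdot\! V_x
\end{equation}
as the unique candidate for an integrable $N=3$ KdV equation.

Later Popowicz found a Lax operator for the $N=2$, $a=1$ equation${}^{5}$.
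Yung obtained an $N=3$ equation which is Hamiltonian on the $N=3$
superconformal algebra${}^{6}$, and Krivonos, Pashnev and Popowicz gave its Lax
operator in $N=2$ superspace${}^{7}$. Yung's equation breaks $SO(3)$ to $U(1)$.
The $N=4$ KdV hierarchy likewise needs a broken $SU(2)$ symmetry${}^{8}$.

In this paper we show that the family (\ref{fam}) has an integrable member
which was overlooked. It corresponds to $(a,b,c)=(1,3,3)$:
\begin{equation}\label{new}
\boxed{\;J_t=-J_{xxx}+3(JU)_x+3\Delta(JJ_x)+3J_xV^2\;}
\end{equation}

In Sect.~2 we show that skew-adjoint $N=3$ pseudo-differential operators split
into two Lie subalgebras, although the same splitting fails for general
operators. In Sect.~3 we use this to derive (\ref{new}), together with
commuting local flows of all odd orders, from the fermionic Lax operator
$\Delta\p^{-1}-J$. This operator is known as the $N=3$ analogue of the Hill
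operator${}^{9}$. The skew-adjoint reduction is modelled on the CKP
hierarchy${}^{10}$. The idea of squaring a fermionic Hill operator, which leads
to fermionic charges, was used by Tian and Liu for the $N=1$ Sawada--Kotera
equation${}^{11}$.

In Sect.~4 we construct two infinite series of charges and explain why
(\ref{new}) escaped the test of ref.${}^{4}$. In Sect.~5 we give a Hamiltonian
form of the whole hierarchy.

In Sect.~6 we drop the requirement of an $N=2$ reduction and consider the
general $SO(3)$ invariant $N=3$ extension of KdV. We prove that a single higher
symmetry, of arbitrary order, forces it to be (\ref{bik}), (\ref{new}) or
\begin{equation}\label{third}
J_t=-J_{xxx}+6J_xU .
\end{equation}
The last equation lies outside (\ref{fam}). It has the same form as the $N=1$
equation of ref.${}^{12}$.

\section{Pseudo-differential operators in N=3 superspace}

Put
$$
\Delta_i=\tfrac12\epsilon_{ijk}D_jD_k,\qquad A=\Delta\p^{-1},\qquad
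\Xi_i=\Delta_iJ .
$$
The values of $J,V_i,\Xi_i,U$ at $\theta=0$ are denoted by
$\psi,v_i,\xi_i,u$. From $\{D_i,D_j\}=-2\delta_{ij}\p$ one gets
\begin{gather}
A^2=\p,\qquad AD_i=D_iA=-\Delta_i,\qquad A\Delta_i=\Delta_iA=-\p D_i,
\label{Arel}\\
D_iV_j=-\delta_{ij}J_x+\epsilon_{ijk}\Xi_k,\qquad D_iU=-\Xi_{i,x},\nonumber\\
D_i\Xi_j=\Delta_iV_j=\delta_{ij}U+\epsilon_{ijk}V_{k,x}. \label{Drel}
\end{gather}
For a superfield $g$ of parity $|g|$ the Leibniz rule gives
\begin{align}
\Delta_i\circ g&=(\Delta_ig)+(-1)^{|g|}\epsilon_{ijk}(D_jg)D_k+g\Delta_i,
\nonumber\\
\Delta\circ g&=(\Delta g)+(-1)^{|g|}(\Delta_ig)D_i+(D_ig)\Delta_i
+(-1)^{|g|}g\Delta . \label{leib}
\end{align}
We shall need three consequences, the last one for bosonic $g$:
\begin{gather}
\Delta(JJ_x)=J_xU-JU_x+V\!\cdot\!\Xi_x-V_x\!\cdot\!\Xi, \label{Df}\\
\Delta(V^2)=-6J_xU-2V\!\cdot\!\Xi_x+4V_x\!\cdot\!\Xi, \label{DV}\\
(D_ig)\Delta_i+\Delta_i\circ(D_ig)=2[\Delta,g]+(\Delta g). \label{aux}
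\end{gather}

A pseudo-differential operator is a formal series
$$
X=\sum_{n\le n_0}\left(a_n+b^i_nD_i+c^i_n\Delta_i+d_n\Delta\right)\p^n .
$$
Its coefficients are local, i.e.\ polynomial in the superfields and their
covariant derivatives. We write $X_+$ and $X_-$ for the parts with $n\ge0$ and
$n<0$, and $X_x=[\p,X]$. The order is defined by $\ord\p=1$, $\ord D_i=1/2$,
functions having order 0. The residue is $\res X=d_{-1}$, so that
\begin{equation}\label{minus}
X_-=(\res X)\,A+c^i_{-1}\Delta_i\p^{-1}+(\mbox{terms of negative order}).
\end{equation}
For a differential operator $P$ let $P(1)$ be its free term. Since
$\p=-D_1^2$, we can write $P=P(1)+P_iD_i$ with differential operators $P_i$.
Then (\ref{Arel}) gives
\begin{equation}\label{PA}
(PA)_-=P(1)\,A .
\end{equation}

The functional $\Tr X=\int dx\,d^3\theta\,\res X$ vanishes on graded
commutators. It suffices to check this when one of the two operators is a
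function $g$, or $D_i$, or $\p^{-1}$. In these cases
$$
\res[g,X\}=0,\qquad \res[D_i,X\}=D_i\res X,\qquad
[\p^{-1},X]=-(\p^{-1}X\p^{-1})_x .
$$

The adjoint is defined by $g^\dagger=g$, $D_i^\dagger=-D_i$,
$\p^\dagger=-\p$ and $(XY)^\dagger=(-1)^{|X||Y|}Y^\dagger X^\dagger$. Hence
$$
\Delta_i^\dagger=\Delta_i,\qquad \Delta^\dagger=-\Delta,\qquad A^\dagger=A .
$$
No $\p$ appears as an operator in (\ref{leib}), so conjugation respects the
splitting $X=X_++X_-$. By (\ref{minus}), $\res X^\dagger=\res X$. We call $X$
symmetric if $X^\dagger=X$ and skew if $X^\dagger=-X$. Note that a skew
differential operator of order $\le0$ vanishes, and a symmetric differential
operator of order $\le1/2$ is a function.

For $N=2$ the operators with $X_+=0$ form a Lie algebra${}^{13}$. For $N=3$
they do not: if $\eta_1,\eta_2$ are fermionic constants, then
$[\eta_1A,\eta_2A]=-2\eta_1\eta_2\p$. This obstruction disappears for skew
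operators.

\medskip\noindent{\bf Lemma 1.} {\it If $X$ is skew, then $\res X=0$ and
$\ord X_-\le0$. If $X,Y$ are skew and bosonic, then $[X_-,Y_-]_+=0$.}
\medskip

The first statement follows from $\res X^\dagger=\res X$ and (\ref{minus}).
Therefore $[X_-,Y_-]_+$ is a skew differential operator of order $\le0$, and it
vanishes.

\section{N=3 super KdV from the Hill operator}

Define
\begin{equation}
\Lambda=A-J,\qquad L=\Lambda^2=\p-T,\qquad T=A\circ J+JA .
\end{equation}
The operator $\Lambda$ is fermionic and symmetric, so $L$ is skew. For odd $n$
the operators $B_n=(L^n)_+$ and $R_n=(L^n)_-$ are also skew.

\medskip\noindent{\bf Theorem 1.} {\it For every odd $n\geq1$ the Lax equation
\begin{equation}\label{lax}
\p_n\Lambda=[B_n,\Lambda],\qquad \p_n=\p/\p t_n ,
\end{equation}
is a local, $N=3$ supersymmetric and $SO(3)$ invariant equation
$\p_nJ=\p^nJ+(\mbox{nonlinear terms})$. These flows commute. For $n=3$ and
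$t=-t_3$ one obtains eq.~(\ref{new}).}
\medskip

We first show that $B_n$ has no free term. The operator $L^n\Lambda$ is skew,
so its residue vanishes. By Lemma~1, $R_n=r^i\Delta_i\p^{-1}$ plus terms of
negative order. Hence $R_n\Lambda=-r^iD_i$ plus terms of order $\le0$, and
$\res R_n\Lambda=0$. With (\ref{PA}) this gives
\begin{equation}\label{free}
B_n(1)=\res B_n\Lambda=\res L^n\Lambda=0 .
\end{equation}
So $B_n\Lambda$ is differential, and
$[B_n,\Lambda]=B_n\Lambda+(B_n\Lambda)^\dagger$ is a symmetric differential
operator. It also equals $-[R_n,\Lambda]$, which has order $\le1/2$. It is
therefore a function, and (\ref{lax}) is a local equation for $J$. Both
invariances are manifest.

Next we find the linear term. For any $m\ge1$, eq.~(\ref{PA}) and its adjoint
give
\begin{equation}\label{lin}
(L^m)_-=-J^{(m-1)}A+(-1)^mA\circ J^{(m-1)}+(\mbox{nonlinear terms}),
\end{equation}
where $J^{(k)}=\p^kJ$. For any operator $K$, the relation $A^2=\p$ implies
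\begin{equation}\label{AK}
[AK+KA,A]=-K_x .
\end{equation}
Thus $\p_nJ=[R_n,\Lambda]=J^{(n)}+\ldots\,$.

To prove commutativity, note that $\p_mB_n=[B_m,L^n]_+$. Hence
$$
\p_mB_n-\p_nB_m+[B_n,B_m]=[R_n,R_m]_+ .
$$
This vanishes by Lemma~1, and so $[\p_m,\p_n]\Lambda=0$.

It remains to compute the third flow. Put
$$
f=JJ_x,\qquad W=3f\p-(D_if)D_i,\qquad
M=J\Delta\circ J-JU=J(V_i\Delta_i-\Xi_iD_i).
$$
Here $W$ is skew, $M$ is symmetric, $M(1)=0$ and $JM=M\circ J=0$. We claim that
$B_3$ is the differential operator
\begin{equation}\label{B3}
B=\p^3-3\,\p\, T\p+3(AM+MA)+3W .
\end{equation}
The commutators of its terms with $A$ and $J$ are
\begin{align*}
[\p^3,A]&=0, & [\p^3,J]&=3\,\p\circ J_x\p+J_{xxx},\\
[\p\, T\p,A]&=-\p\circ J_x\p, & [\p\, T\p,J]&=[\Delta,f]+(JU)_x+M_x,\\
[AM+MA,A]&=-M_x, & [AM+MA,J]&=-J\,V\!\cdot\! V_x,\\
[W,A]&=(\Delta f)-[\Delta,f], & [W,J]&=J\,V\!\cdot\! V_x-J_xV^2 .
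\end{align*}
In the left column the middle entries follow from (\ref{AK}). The last one
follows from (\ref{aux}), since $[W,A]=WA+(WA)^\dagger$ and
$WA=3f\Delta+(D_if)\Delta_i$. In the right column the second entry uses
$J\p\circ J=f$, and the fourth uses $D_if=V_iJ_x-JV_{i,x}$. The third entry
equals $X+X^\dagger$, where
$$
X=MA\circ J=-J\,V\!\cdot\! V_x-JV^2\p+g_kD_k,\qquad
g_k=J\left(J_xV_k-\epsilon_{ijk}\Xi_iV_j\right).
$$
By (\ref{Drel}), $D_kg_k=J_xV^2+J\,V\!\cdot\! V_x$. Therefore
$$
X+X^\dagger=-2J\,V\!\cdot\! V_x+(JV^2)_x-(D_kg_k)=-J\,V\!\cdot\! V_x .
$$
Adding up the table we obtain
\begin{equation}
[B,\Lambda]=-J_{xxx}+3(JU)_x+3(\Delta f)+3J_xV^2 .
\end{equation}

Suppose that $B\neq B_3$. Let $E$ be the part of $B-B_3$ of lowest degree in
$J$. This degree is positive, and $g=[E,A]$ is a function. In the identity
$gA+A\circ g=-E_x$ the left side has no differential part, while the right side
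is differential. So $E_x=0$, and hence $E=0$, a contradiction. Thus $B=B_3$ and
$J_t=[B_3,\Lambda]$ is eq.~(\ref{new}). Theorem~1 is proved.

\medskip
We add two comments. First, the bosonic core of (\ref{new}) is
\begin{align}
u_t&=-u_{xxx}+3\left(u^2-v\!\cdot\! v_{xx}+uv^2\right)_x,\nonumber\\
v_t&=-v_{xxx}+3(uv)_x+3\,v\times v_{xx}+3v^2v_x . \label{core}
\end{align}
In the core of (\ref{bik}) the last two terms are replaced by
$3v\,(v\!\cdot\! v_x)$. The two cores are related by a nonlocal rotation. If
$(u,v)$ solves the core of (\ref{bik}), the equations
$$
O_x=v\times O,\qquad O_t=(-v_{xx}+3uv+v^2v-v\times v_x)\times O
$$
for $O\in SO(3)$ are compatible, and $(u,-O^{-1}v)$ solves (\ref{core}). No
local homogeneous redefinition of $J$ relates the two superfield equations,
since the only local superfields of dimension $1/2$ are the multiples of $J$.

Second, Lemma~1 also gives $SO(3)$ invariant $N=3$ hierarchies of
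Gelfand--Dickey type. For odd $m\ge3$ let ${\cal L}$ be the general skew
bosonic differential operator with $\ord({\cal L}-\p^m)\le m-1$. It has a
unique root ${\cal L}^{1/m}=\p+(\mbox{order}\le0)$, which is skew by
uniqueness. For odd $n$ the operator
$[({\cal L}^{n/m})_+,{\cal L}]=-[({\cal L}^{n/m})_-,{\cal L}]$ is skew,
differential and of order $\le m-1$. So it defines a flow of ${\cal L}$, and
these flows commute by the argument above.

\section{Conservation laws}

\noindent{\bf Theorem 2.} {\it All the flows (\ref{lax}) conserve the local
fermionic charges
\begin{equation}\label{F}
F_m=\frac{1}{4m+1}\Tr\Lambda^{4m+1}
=\int dx\,d^3\theta\left(JJ^{(2m-1)}+\ldots\right),\qquad m\ge1,
\end{equation}
where the dots stand for terms of higher degree. On rapidly decreasing
solutions they also conserve bosonic charges $I_k$ of dimension $k$, given by
(\ref{I}) below. These extend all the charges of the KdV equation, and they are
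local on the bosonic core.}
\medskip

The conservation of $F_m$ follows from (\ref{lax}) and the trace property. The
same property and (\ref{lin}) give
$$
\delta F_m=-\int dx\,d^3\theta\;\delta J\,\res L^{2m}
=2\int dx\,d^3\theta\;\delta J\left(J^{(2m-1)}+\ldots\right).
$$
This proves the second equality in (\ref{F}). The $F_m$ are thus nontrivial and
have distinct dimensions $2m+1/2$.

For the bosonic charges, let $J$ be a smooth function of the times with values
in the Schwartz class in $x$. Let ${\cal E}$ be the space of superfields
$\varphi$ for which all $D_i\varphi$ are of Schwartz class. Such a $\varphi$
has $\theta$-independent limits at $x=\pm\infty$. Define
$A\varphi=\int_{-\infty}^x\Delta\varphi\,dx$. Then $D_iA=AD_i=-\Delta_i$ holds
on ${\cal E}$, and $\Lambda$ maps ${\cal E}$ into itself.

By (\ref{free}) and skewness, $B_n=P_iD_i=D_iP'_i$ with differential operators
$P_i,P'_i$. So (\ref{lax}) holds on ${\cal E}$ without boundary terms. By
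induction, the superfields $\varphi_k=\Lambda^k1$ satisfy
$\p_n\varphi_k=B_n\varphi_k$. The right side vanishes at infinity, and
therefore all the limits $\varphi_k(+\infty)$ are conserved.

To find their structure, take a commuting formal parameter $s$ and write
$$
\Psi=\sum_{k\ge0}s^{-k}\varphi_k=e^{\chi}(1+\tau),
$$
with $\chi$ bosonic and $\tau$ fermionic. We have $\Lambda\Psi=s(\Psi-1)$.
Applying $D_i$ to this equation, we find for $\Pi_i=(D_i\Psi)\Psi^{-1}$
\begin{equation}
s\,\Pi_i=-V_i+J\Pi_i-\tfrac12\epsilon_{ijk}
\left(D_j\Pi_k+\bar\Pi_k\Pi_j\right),
\end{equation}
where the bar changes the sign of the fermionic part. As $\Pi_i=O(1/s)$, this
recursion shows that all coefficients of $\Pi_i$ are local. The same is then
true of
$$
\Psi_x\Psi^{-1}=-D_1\Pi_1-\bar\Pi_1\Pi_1=h+\rho ,
$$
where $h$ and $\rho$ are the bosonic and fermionic parts. On the other hand,
$\Psi_x\Psi^{-1}=\chi_x+\tau_x-\tau_x\tau$. So $\tau_x=\rho$, and the series
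\begin{equation}\label{I}
\chi(+\infty)=\int dx\left(h+\rho\,\p^{-1}\rho\right)=\sum_{k\ge1}I_ks^{-2k},
\qquad \p^{-1}=\int_{-\infty}^x ,
\end{equation}
is conserved. It does not depend on $\theta$. Evaluating it at $\theta=0$, we
see that the nonlocal term drops out when $\psi=\xi_i=0$.

For $J=\theta_3\theta_2\theta_1u(x)$ the function $e^\chi$ is independent of
$\theta$ and obeys $(\p^2-u)e^\chi=s^2\p e^\chi$. Thus
$h_x+h^2-u=s^2h$. This is the standard Riccati equation which generates the KdV
charges, so the $I_k$ with odd $k$ reduce to these charges. Theorem~2 is
proved.

\medskip
We can now see why (\ref{new}) was missed. With $\omega=AJ$ one has
\begin{gather*}
\varphi_1=-J,\quad \varphi_2=-\omega,\quad \varphi_3=-J_x+J\omega,\quad
\varphi_4=-\omega_x+A(J\omega)+f,\\
\varphi_5=-J_{xx}+(J\omega)_x+Af+J\omega_x-JA(J\omega).
\end{gather*}
Dividing the fermionic part of $\Psi$ by the bosonic part gives
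$$
\tau=-Js^{-1}-J_xs^{-3}+\left(Af+JU-J_{xx}\right)s^{-5}+\ldots\,.
$$
The first two coefficients are local. So every term of $\int\tau_x\tau\,dx$
which contains one of them is local, after an integration by parts if
necessary. It follows that $I_1$ and $I_3$ are local, whereas
\begin{equation}
I_5=(\mbox{local terms})+\int dx\,(\Delta f)\,\p^{-1}(\Delta f).
\end{equation}
Here $\Delta f$ is the density of the nontrivial charge
$\int dx\,d^3\theta\,JJ_x$, so it is not a total $x$-derivative. The ansatz for
the dimension 5 charge in ref.${}^{4}$ was local and contained no such term.

\section{The Hamiltonian structure of the new hierarchy}

Equation (\ref{bik}) was put into Hamiltonian form in ref.${}^{4}$ with the
help of a second supercurrent. We show that this device works for all the flows
(\ref{lax}) and gives Hamiltonians in involution.

For a bosonic superfield $Z$ let $C_Z=Z\p-\frac12(D_iZ)D_i$ be the
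superconformal vector field with parameter $Z$. Then
$C_Z^\dagger=-C_Z+\frac12Z_x$, and (\ref{aux}) gives
\begin{equation}\label{P}
C_Z\Lambda+\Lambda C_Z^\dagger=-{\cal P}Z,\qquad
{\cal P}Z=-\tfrac12\Delta Z+ZJ_x-\tfrac12(D_iZ)V_i+\tfrac12Z_xJ .
\end{equation}
Here $\delta_ZJ={\cal P}Z$ is the $N=3$ superconformal transformation of the
supercurrent, with its central term. For field-independent parameters we write
$[\delta_Y,\delta_Z]=\delta_{[Y,Z]}$.

We claim that {\it each flow has the form $\p_nJ={\cal P}Z_n$ with a local
$Z_n$}. The leading term of $\Lambda D_i$ is $-\Delta_i$. Every differential
monomial other than $1$, $D_i$ and $\p$ is a right multiple of some $\Delta_i$.
By induction on the order we can therefore write
$$
B_n=\Lambda G+C,\qquad C=C_{Z_n}+g_iD_i+g ,
$$
with a differential operator $G$ and local $Z_n,g_i,g$. Then
$$
-\p_nJ=B_n\Lambda+\Lambda B_n^\dagger
=\Lambda(G-G^\dagger)\Lambda+C\Lambda+\Lambda C^\dagger .
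$$
By (\ref{P}), $C\Lambda+\Lambda C^\dagger$ has order $\le1$. Since $\Lambda$
has an inverse of order $-1/2$, the skew differential operator $G-G^\dagger$
has order $\le0$ and vanishes. The remaining term of order 1 is
$-2g_i\Delta_i$, so $g_i=0$. The term of order $1/2$ is then $2gA$, so $g=0$.
This proves the claim. For eq.~(\ref{new}), formulas (\ref{Df}) and (\ref{DV})
give
\begin{equation}
J_t={\cal P}\left(2U+V^2-2JJ_x\right).
\end{equation}

Now add a second supercurrent $\tilde J$, put
$\langle Z\rangle=\int dx\,d^3\theta\,\tilde JZ$, and take, for
field-independent $Y,Z$,
\begin{equation}
\{J,J\}=0,\qquad \{J,\langle Z\rangle\}={\cal P}Z,\qquad
\{\langle Z\rangle,\langle Y\rangle\}=\langle[Y,Z]\rangle .
\end{equation}
Up to conventions, this is the contracted algebra of ref.${}^{4}$ with zero
central charge in the $\tilde J\tilde J$ bracket. The Hamiltonians
$H_n=\langle Z_n\rangle$ generate the flows (\ref{lax}) of $J$, and
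$$
\{H_n,H_m\}=\langle Z_{mn}\rangle,\qquad
Z_{mn}=\p_mZ_n-\p_nZ_m+[Z_m,Z_n].
$$
By Theorem~1, ${\cal P}Z_{mn}=[\p_m,\p_n]J=0$. The part of $Z_{mn}$ of lowest
degree in $J$ is thus annihilated by $\Delta$, and hence by $\Delta^2=\p^3$.
As $Z_{mn}$ has no constant term, it vanishes. So {\it the $H_n$ are in
involution}.

\section{N=3 super KdV and higher symmetries}

The most general $SO(3)$ invariant $N=3$ equation of KdV dimension has six
nonlinear terms${}^{4}$. We write it as
\begin{align}
J_t={}&-J_{xxx}+\alpha_1JU_x+\alpha_2J_xU+\alpha_3V\!\cdot\!\Xi_x
+\alpha_4V_x\!\cdot\!\Xi\nonumber\\
&+(\gamma-c)\,J\,V\!\cdot\! V_x+c\,J_xV^2 . \label{gen}
\end{align}
It extends KdV if the coefficient of $uu_x$ in $u_t$ is nonzero. We assume this
and rescale $J$ so that
\begin{equation}\label{norm}
\alpha_1+\alpha_2+3\alpha_3+3\alpha_4=6 .
\end{equation}
By a higher symmetry we mean a commuting local flow whose right side is
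$\p^nJ$ plus nonlinear terms, with $n\ge4$. It need not be $SO(3)$ invariant.

\medskip\noindent{\bf Theorem 3.} {\it If the equation (\ref{gen}),
(\ref{norm}) has a higher symmetry, then it is (\ref{bik}), (\ref{new}) or
(\ref{third}).}
\medskip

The proof rests on two conditions which do not depend on $n$. They are
resonance conditions of the Zakharov--Schulman type${}^{14}$, and we derive
them by the divisibility argument of the symbolic method${}^{15}$.

\subsection{Two necessary conditions}

Let the component fields take values in a finite-dimensional complex Grassmann
algebra, and expand them in a basis. We get an ordinary polynomial system
$\phi_t=-\phi_{xxx}+N(\phi)$ with a symmetry $\p^n\phi-N'(\phi)$. Let $Q$ and
$Q'$ be the polarized quadratic parts of $N$ and $N'$.

Take commuting parameters $\varepsilon_1,\ldots,\varepsilon_4$ with
$\varepsilon_j^2=0$, and look for a solution
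\begin{equation}\label{pert}
\phi=\sum_{S}\phi_S\prod_{j\in S}\varepsilon_je^{k_jx-k_j^3t},
\end{equation}
where $S$ runs over the nonempty subsets of $\{1,2,3,4\}$. The amplitudes
$\phi_j$ are arbitrary. For $|S|\ge2$ the equation reads
$$
\omega_3(S)\,\phi_S=N_S,\qquad
\omega_n(S)=\Big(\sum_{j\in S}k_j\Big)^n-\sum_{j\in S}k_j^n ,
$$
where $N_S$ is a polynomial in the $k_j$ and in the $\phi_{S'}$ with
$S'\subsetneq S$. For generic $k_j$ this determines $\phi$.

\medskip\noindent{\bf Lemma 2.} {\it If a higher symmetry exists, then

(i) $Q\big(Q(\phi_1e^{kx},\phi_2e^{-kx}),\phi_3e^{k'x}\big)=0$ for all
$k,k'$ and all amplitudes;

(ii) $N_{1234}=0$ whenever $\omega_3(1234)=0$ and $\omega_3(S)\ne0$ for
$|S|=2,3$.}
\medskip

The symmetry evaluated on (\ref{pert}) solves the linearized equation, and so
does $\sum_jk_j^n\varepsilon_j\,\p\phi/\p\varepsilon_j$. Their terms with
$|S|=1$ agree, so for generic $k_j$ they coincide. This means
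$\omega_n(S)\phi_S=N'_S$, and we get the identity of rational functions
\begin{equation}\label{div}
\omega_n(S)\,N_S=\omega_3(S)\,N'_S .
\end{equation}
For $|S|=2$ it says that $Q'=(\omega_n/\omega_3)\,Q$.

Take $S=\{1,2,3\}$ and let $\delta=k_1+k_2\to0$ with generic $k_1,k_3$. In
$N_S$ and $N'_S$ only $\phi_{12}=Q(\phi_1,\phi_2)/(3k_1k_2\delta)$ is singular.
So $\delta N_S$ tends to a limit $r$ which is a nonzero multiple of the
expression in (i), and $\delta N'_S$ stays finite. For even $n$ we have
$\omega_n(S)\to-2k_1^n$ and $\omega_3(S)\to0$, so $r=0$. For odd $n$ we have
$\delta N'_S\to\frac n3k_3^{n-3}r$, and (\ref{div}) gives
$$
\frac{k_3^{n-1}-k_1^{n-1}}{k_3^2-k_1^2}\;r=k_3^{n-3}\,r .
$$
Since $n\ge5$, again $r=0$. This proves (i).

Take $S=\{1,2,3,4\}$ and put $k_0=-k_1-\ldots-k_4$. Then
$\omega_3(S)=-\sum_{j=0}^4k_j^3$. At a singular point of this projective cubic
surface all five $k_j^2$ would be equal and nonzero, which contradicts
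$\sum k_j=0$. So the surface is smooth and $\omega_3(S)$ is irreducible.

Moreover, $\omega_3(S)$ does not divide $\omega_n(S)$. For even $n$ this is
seen at $(k_1,\ldots,k_4)=(1,-1,0,0)$. For odd $n$ let $k_0,\ldots,k_4$ be the
roots of $k^5-k^3-1$. Their power sums obey
$\sum_np_nw^n/n=-\log(1-w^2-w^5)$. Hence $p_1=p_3=0$, while $p_n>0$ for every
odd $n\ge5$.

The denominators of $N_S$ and $N'_S$ are products of the $\omega_3(S')$ with
$|S'|=2,3$, and these split into linear factors. By (\ref{div}), $\omega_3(S)$
divides the numerator of $N_S$. This proves (ii).

\medskip
We use (ii) at a single point: $k_1=k_2=k_3=1$, $\phi_1=\phi_2=\phi_3$ and
$k_4=z$, where
\begin{equation}\label{z}
3z^2+9z+8=0 .
\end{equation}
Note that $z$ is not real. The part of (\ref{pert}) without $\varepsilon_4$ is
a background solution, given as a series in
$y=(\varepsilon_1+\varepsilon_2+\varepsilon_3)e^{x-t}$ up to order $y^3$. The
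coefficient of $\varepsilon_4$ obeys the linearized system. Suppose that some
combination $w$ of its components satisfies a closed equation
$$
w_t=-w_{xxx}+{\cal M}w,\qquad
{\cal M}e^{\kappa x}=\sum_{l\ge1}m(l,\kappa)\,y^le^{\kappa x}.
$$
Put $w=e^{zx-z^3t}\sum_jw_jy^j$ with $w_0=1$, and $m_{ji}=m(j-i,z+i)$. Then
$d_jw_j=\sum_{i<j}m_{ji}w_i$, where $d_j=(z+j)^3-z^3-j$. By (\ref{z}),
$$
d_1=-6z-8,\qquad d_2=-6z-10,\qquad d_1d_2=-16,\qquad d_3=0 .
$$
Condition (ii) becomes
\begin{equation}\label{R}
{\cal R}\equiv-16\,m_{30}+d_2\,m_{31}m_{10}+d_1\,m_{32}m_{20}
+m_{32}m_{21}m_{10}=0 .
\end{equation}
Each value of ${\cal R}$ below is obtained by substituting the stated
$m(l,\kappa)$ into (\ref{R}) and reducing with (\ref{z}).

\subsection{The quadratic terms}

Linearize (\ref{gen}) around a solution with only $u$ nonzero. The field $\psi$
and each $v_i$ obey an equation of the form
$$
w_t=-w_{xxx}+p\,uw_x+q\,u_xw ,
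$$
with
$$
(p_\psi,q_\psi)=(\alpha_2,\alpha_1),\qquad
(p_v,q_v)=(\alpha_2+\alpha_4,\alpha_1+\alpha_3).
$$
Condition (i) for the waves $u,w,u$ gives $q(q-p)=0$.

Now take the KdV background $u=2\sum_ll\,y^l$, for which
$m=2l(p\kappa+ql)$. For $q=0$,
\begin{align*}
{\cal R}&=8pz\left[-12+p\big(d_2(z+1)+d_1(z+2)\big)+p^2(z+1)(z+2)\right]\\
&=-\tfrac{16}{3}\,z\,p(p-3)(p-6).
\end{align*}
For $q=p$ the overall factor $z$ is replaced by $z+3$. Hence
$$
(p,q)\in\{(0,0),\,(3,0),\,(3,3),\,(6,0),\,(6,6)\}.
$$

By (\ref{norm}), $3(p_v+q_v)=2(p_\psi+q_\psi)+6$. Both sums belong to
$\{0,3,6,12\}$, so both equal 6. Thus $q_\psi,q_v\in\{0,3\}$ and
$$
\alpha_1=q_\psi,\qquad \alpha_2=6-q_\psi,\qquad
\alpha_3=-\alpha_4=q_v-q_\psi .
$$

The case $(q_\psi,q_v)=(3,0)$ violates (i). Indeed, $\psi_t$ then contains
$-3(v\cdot\xi_x-v_x\cdot\xi)+3\psi u_x$. Opposite waves of $v_3$ and $\xi_3$
produce a nonzero constant $\psi$, and this interacts with a wave of $u$.
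By (\ref{Df}), the quadratic terms in the other three cases are
$$
\mbox{(A)}\quad 3(JU)_x+b\,\Delta(JJ_x),\quad b=0,3;\qquad\qquad
\mbox{(B)}\quad 6J_xU .
$$

\subsection{The cubic terms}

With the fermions set to zero, case (A) reads
\begin{align*}
u_t&=-u_{xxx}+3(u^2-v\!\cdot\! v_{xx})_x+\gamma(uv^2)_x,\\
v_t&=-v_{xxx}+3(uv)_x+b\,v\times v_{xx}+(\gamma-c)\,v\,(v\!\cdot\! v_x)
+c\,v^2v_x ,
\end{align*}
and case (B) reads
\begin{align*}
u_t&=-u_{xxx}+3(u^2-v_x^2)_x+\gamma(uv^2)_x,\\
v_t&=-v_{xxx}+6uv_x+(\gamma-c)\,v\,(v\!\cdot\! v_x)+c\,v^2v_x .
\end{align*}
Both systems admit the reduction $v=(0,0,-i\sigma)$, $u=\sigma_x$, which gives
\begin{align*}
\mbox{(A)}\quad&\sigma_t=-\sigma_{xxx}+3(\sigma\sigma_x)_x
-\gamma\sigma^2\sigma_x ,\\
\mbox{(B)}\quad&\sigma_t=-\sigma_{xxx}+6\sigma_x^2-\gamma\sigma^2\sigma_x .
\end{align*}
We take the background $\sigma=\sum_l\sigma_ly^l$ with $\sigma_1=1$. Then
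$\sigma_2=1$ in both cases, while $\sigma_3=(27-\gamma)/24$ in case (A) and
$\sigma_3=(24-\gamma)/24$ in case (B).

First we linearize these two scalar equations. For $l\le3$ we obtain
\begin{align*}
\mbox{(A)}\quad m&=3\sigma_l(\kappa+l)^2-\gamma(l-1)(\kappa+l), &
{\cal R}&=4(\gamma-3)(z+3)(5-z),\\
\mbox{(B)}\quad m&=12\,l\sigma_l\kappa-\gamma(l-1)(\kappa+l), &
{\cal R}&=-32\gamma\,(5z+9).
\end{align*}
So $\gamma=3$ in case (A) and $\gamma=0$ in case (B). In both cases
$\sigma_3=1$.

Next we take the transverse perturbation $w=v_1+iv_2$ of the same background.
It obeys
\begin{align*}
\mbox{(A)}\quad w_t&=-w_{xxx}+3(\sigma_xw)_x+b(\sigma w_{xx}-\sigma_{xx}w)
-(3-c)\sigma\sigma_xw-c\sigma^2w_x,\\
\mbox{(B)}\quad w_t&=-w_{xxx}+6\sigma_xw_x+c\sigma\sigma_xw-c\sigma^2w_x .
\end{align*}
Thus $m=m^0-c\,(l-1)(\kappa-l/2)$, where
\begin{align*}
\mbox{(A)}\quad m^0&=(\kappa+l)\big(3l+b(\kappa-l)\big)-\tfrac32\,l(l-1),\\
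\mbox{(B)}\quad m^0&=6l\kappa .
\end{align*}
The expression (\ref{R}) is linear in $c$, with slope
$16(2z-3)-z\,d_2m_{10}-(z-1)\,d_1m_{32}$. Its values are
\begin{align*}
\mbox{(A)},\ b=0:\qquad&{\cal R}=-40\,c\,(z+3),\\
\mbox{(A)},\ b=3:\qquad&{\cal R}=32\,(c-3)(z-1),\\
\mbox{(B)}:\qquad&{\cal R}=16\,c\,(2z+3).
\end{align*}
Hence $c=0$, $c=3$ and $c=0$ respectively. These are the equations (\ref{bik}),
(\ref{new}) and (\ref{third}). Theorem~3 is proved.

\medskip
By (\ref{Df}) and (\ref{DV}), eq.~(\ref{third}) is not of the form (\ref{fam}).
So within (\ref{fam}) a higher symmetry requires $(a,b,c)=(1,0,0)$ or
$(1,3,3)$. Neither point lies on the line $b=2-a$, $c=a$ of Hamiltonian flows
on the $N=3$ superconformal algebra. For such a flow, a local bosonic charge
$$
\int dx\,d^3\theta\left(J\Delta J^{(2m)}+\mbox{terms of higher degree}\right),
\qquad m\ge1,
$$
would generate a higher symmetry of order $2m+3$. We conclude that {\it for
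every $a$ these Hamiltonian flows have no higher symmetry and no charge of this
form}. This proves, to all orders, the non-integrability argued for in
ref.${}^{4}$.

\section{Conclusion}

We have shown that the $N=3$ Hill operator is the Lax operator of an $SO(3)$
invariant super KdV hierarchy. Its first nonlinear flow (\ref{new}) reduces to
the $a=1$, $N=2$ equation, as does the earlier candidate (\ref{bik}). The
hierarchy has local fermionic charges of dimensions $5/2,\,9/2,\ldots$ and
bosonic charges with a simple nonlocality. A local bosonic charge of dimension
5 is therefore not necessary for the integrability of a super KdV equation.

The symmetry test leaves three equations in the general $SO(3)$ invariant
family. Theorem~3 is a necessary condition, and we have established the
converse here only for eq.~(\ref{new}). We have not found a Hamiltonian
structure for (\ref{new}) in terms of $J$ alone. The fermionic charges suggest
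looking for one with an odd Poisson bracket.

\section*{References}
\begin{enumerate}
\item J.-L. Gervais, Phys. Lett. B {\bf 160} (1985) 277.
\item Yu. I. Manin and A. O. Radul, Commun. Math. Phys. {\bf 98} (1985) 65;
P. Mathieu, J. Math. Phys. {\bf 29} (1988) 2499.
\item C. A. Laberge and P. Mathieu, Phys. Lett. B {\bf 215} (1988) 718;
P. Labelle and P. Mathieu, J. Math. Phys. {\bf 32} (1991) 923.
\item S. Bellucci, E. Ivanov and S. Krivonos, J. Math. Phys. {\bf 34} (1993)
3087, hep-th/9210059.
\item Z. Popowicz, Phys. Lett. A {\bf 174} (1993) 411.
\item C. M. Yung, Mod. Phys. Lett. A {\bf 8} (1993) 1161.
\item S. Krivonos, A. Pashnev and Z. Popowicz, Mod. Phys. Lett. A {\bf 13}
(1998) 1435, solv-int/9802003.
\item F. Delduc, E. Ivanov and S. Krivonos, J. Math. Phys. {\bf 37} (1996)
1356, hep-th/9510033.
\item A. O. Radul, in {\it Integrable and Superintegrable Systems}, ed.
B. A. Kupershmidt (World Scientific, 1990); D. Leites and P. Xuan,
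{\it Supersymmetry of the Schr\"odinger and Korteweg--de Vries operators},
hep-th/9710045.
\item E. Date, M. Jimbo, M. Kashiwara and T. Miwa, J. Phys. Soc. Japan
{\bf 50} (1981) 3813.
\item K. Tian and Q. P. Liu, {\it A supersymmetric Sawada--Kotera equation},
arXiv:0802.4011.
\item K. Becker and M. Becker, Mod. Phys. Lett. A {\bf 8} (1993) 1205.
\item F. Delduc and L. Gallot, Commun. Math. Phys. {\bf 190} (1997) 395,
solv-int/9609008.
\item V. E. Zakharov and E. I. Schulman, Physica D {\bf 29} (1988) 283.
\item J. A. Sanders and J. P. Wang, J. Differential Equations {\bf 147} (1998)
410; K. Tian and J. P. Wang, {\it Symbolic representation and classification of
$N=1$ supersymmetric evolutionary equations}, arXiv:1607.03947.
\end{enumerate}
\end{document}
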